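\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\rk{\operatorname{rk}}
\def\ab{{\rm ab}}
\def\wh{\widehat}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{On the minimal number of generators of the centralizer of a braid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimal number of generators of the centralizer of every braid. Unless the braid is central, this number is the first Betti number of the centralizer, and it is given by an explicit recursion on the Nielsen-Thurston decomposition. Equality with the Betti number also holds for centralizers of commuting families and of families of pure braids, but we show that it fails by an arbitrarily large amount for general families. Nevertheless, the sharp quadratic bound of Gonz\'alez-Meneses and Wiest extends from single braids to arbitrary subsets of the braid group.
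\end{abstract}

\section{Introduction and statement of the results}

The centralizer $Z(\beta)$ of an element of the braid group $B_n$ is finitely generated, and generators can be computed, by a theorem of Makanin \cite{Mak}. Computer experiments led Franco and Gonz\'alez-Meneses \cite{FGM} to conjecture that $n-1$ generators always suffice. Ivanov \cite{Iv2} disproved this with examples needing quadratically many. Gonz\'alez-Meneses and Wiest \cite{GW} then decomposed $Z(\beta)$ into direct and semidirect products of mixed braid groups, and deduced that it is generated by at most $p(n)$ elements, where
$$
p(2k)=\frac{k(k+1)}2,\qquad p(2k+1)=\frac{k(k+3)}2 .
$$
Examples of S.~J.~Lee and of Ivanov and Hamidi-Tehrani attain this bound.

This settles the worst case, but not the problem of finding the \emph{rank} $\rk Z(\beta)$, that is, the minimal number of generators, for a given $\beta$. That problem is raised in \cite[Section 7]{GW}, where a five-strand example shows that the generating set coming from the product decomposition need not be the smallest. Later work has described the centralizers of generic braids \cite{GV} and bounded the word length of generators of centralizers in mapping class groups \cite{RSY}. To our knowledge the rank has not been determined in general, and our first aim is to determine it.

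Recall from \cite{GW} that the outermost curves of the canonical reduction system split $\beta$ into a \emph{tubular braid} $\wh\beta$, which is periodic or pseudo-Anosov, and \emph{interior braids} $\beta_{[1]},\dots,\beta_{[t]}$. There is one interior braid for each cycle of tubes, namely the product of the braids inside the tubes of the cycle. A strand enclosed by no curve counts as a tube. In particular $\wh\beta=\beta$ if $\beta$ is periodic or pseudo-Anosov. We give two cycles the same \emph{colour} if they have the same length and their interior braids are conjugate in the same braid group. Let $Q$ be the group of colour-preserving elements of $Z(\wh\beta)$, and let $I$ be a set of representatives for the $Q$-orbits of cycles. When $\wh\beta$ is periodic, this just means one cycle of each colour. We put $b(\beta)=0$ if $n=1$, and otherwise
\begin{equation}\label{E:b}
b(\beta)=\sum_{i\in I}b(\beta_{[i]})+
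\begin{cases}
\binom d2+e&\text{if $\wh\beta$ is a power of the full twist $\Delta^2$,}\\[2pt]
\binom{d+1}2+e&\text{if $\wh\beta$ is any other periodic braid,}\\[2pt]
2&\text{if $\wh\beta$ is pseudo-Anosov.}
\end{cases}
\end{equation}
Here $d$ is the number of colours, and $e$ is the number of colours carried by at least two cycles. In the second line, only cycles of length greater than one are counted in $d$ and $e$.

\begin{theorem}\label{T:main}
For every $\beta\in B_n$ one has $Z(\beta)^{\ab}\cong\Z^{b(\beta)}$ and
$$\rk Z(\beta)=b(\beta),$$
with one exception: if $n\geqslant3$ and $\beta$ is a power of $\Delta^2$, then $b(\beta)=1$ and $\rk Z(\beta)=2$.
\end{theorem}

It is natural to ask the same question for the centralizer $Z(X)$ of a set of braids. Such centralizers have been described for parabolic subgroups \cite{FRZ,Par,GKLT}. We write $b_1(G)=\dim\operatorname{Hom}(G,\R)$.

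\begin{theorem}\label{T:tame}
Let $X\subset B_n$ be a set in which any two elements commute unless both are pure. Then $Z(X)^{\ab}$ is free abelian, and $\rk Z(X)=b_1(Z(X))$ unless $n\geqslant 3$ and $Z(X)=B_n$.
\end{theorem}

The number $b_1(Z(X))$ is given by a recursion similar to (\ref{E:b}), see (\ref{E:rec}) below. The Artin group of type $B_d$ is the braid group of the annulus on $d$ strands, hence the centralizer of a periodic braid, non-central if $d\geqslant2$ (section \ref{S:pre}). Adding that braid to $X$, we obtain:

\begin{cor}
In an Artin group of type $B_d$, $d\geqslant2$, the centralizer of any element, or of any commuting family, has free abelian abelianization and rank equal to its first Betti number.
\end{cor}

The hypothesis of theorem \ref{T:tame} cannot be removed, even if one takes the torsion of the abelianization into account.

\begin{theorem}\label{T:gap}
The difference $\rk Z(X)-\rk Z(X)^{\ab}$ is unbounded as $X$ ranges over the finite subsets of the braid groups.
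\end{theorem}

So we have no exact formula for general sets. We do obtain the optimal bound in terms of $n$, with no hypothesis at all.

\begin{theorem}\label{T:bound}
For every subset $X\subset B_n$ one has $\rk Z(X)\leqslant p(n)$.
\end{theorem}

This is sharp, since it is already sharp for single braids.

In section \ref{S:pre} we recall the tools we need, and in section \ref{S:mixed} we compute the rank of the mixed braid groups. Section \ref{S:seq} extends the exact sequence of \cite{GW} to subgroups. Theorems \ref{T:main} and \ref{T:tame} are proved in section \ref{S:min}, theorem \ref{T:bound} in section \ref{S:bound}, and theorem \ref{T:gap} in section \ref{S:gap}.

\section{Prerequisites from Nielsen-Thurston theory}\label{S:pre}

We regard $B_n$ as the mapping class group of the $n$-punctured disc, acting on the left, and we denote the pure braid group by $P_n$. We put $\delta=\delta_n=\sigma_1\cdots\sigma_{n-1}$ and $\gamma=\sigma_1\delta$. These two braids generate $B_n$, and $\delta^n=\gamma^{n-1}=\Delta^2$. The permutation of $\delta$ is an $n$-cycle, while $\gamma$ fixes the first puncture and permutes the others cyclically. Let $D^*$ be the disc minus its centre. We shall use the following known results.

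\begin{enumerate}
\item[(F1)] (\cite{BDM}; see \cite[Section 3]{GW}.) A periodic braid $\varepsilon\notin\langle\Delta^2\rangle$ is conjugate to a power of $\delta$ or $\gamma$, that is, to a rotation, of order $r\geqslant2$ say. It has some number $\ell\geqslant1$ of orbits of length $r$, and at most one fixed puncture. Lifting through the $r$-fold covering $D^*\to D^*$ gives an isomorphism $B_\ell(D^*)\cong Z(\varepsilon)$, in which the $\ell$ strands correspond to the orbits of length $r$. In particular $Z(\delta)=\langle\delta\rangle$.
\item[(F2)] (\cite[Section 4]{GW}.) The centralizer of a pseudo-Anosov braid is isomorphic to $\Z^2$.
\item[(F3)] (\cite[Chapter 7]{Iv1}.) Call a subgroup of the mapping class group of a connected surface irreducible if it preserves no nonempty essential multicurve. An infinite normal subgroup of an irreducible subgroup is irreducible, and an infinite irreducible subgroup contains a pseudo-Anosov element.
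\end{enumerate}

A \emph{system of tubes} is a set $T$ of $m\geqslant2$ disjoint discs which cover the punctures, the disc $x\in T$ containing $n_x\geqslant 1$ of them. Note that $n_x<n$. After a conjugation, the discs are round and centred on the line of punctures. A braid $g$ preserving $T$ has a tubular braid $\wh g\in B_m$, and an interior braid $g|_x\in B_{n_x}$ in the tube starting at $x$. These data determine $g$, they are subject only to the condition $n_{\wh gx}=n_x$, and
\begin{equation}\label{E:prod}
\wh{gh}=\wh g\,\wh h,\qquad (gh)|_x=g|_{hx}\;h|_x .
\end{equation}
(See \cite[Section 5]{GW}.) We write $\psi(\eta)$ for the braid with tubular braid $\eta$ and trivial interior braids. We write $[a]_x$ for the braid whose only nontrivial datum is the interior braid $a$ at $x$. The full twist has tubular braid $\Delta^2$ and all interior braids equal to $\Delta^2$.

\begin{definition}
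A system of tubes is \emph{adapted} to a subgroup $H\subset B_n$ if it is preserved by $H$ and by $Z(H)$, and the group $\wh H$ is of one of the following types:
\begin{enumerate}
\item[(I)] $\wh H\subset\langle\Delta^2\rangle$;
\item[(II)] $\wh H\langle\Delta^2\rangle=\langle\varepsilon\rangle$ for a periodic braid $\varepsilon\notin\langle\Delta^2\rangle$;
\item[(III)] $\wh H$ contains a pseudo-Anosov braid.
\end{enumerate}
\end{definition}

The system used in the introduction is adapted to $\langle\beta\rangle$ \cite[Section 5]{GW}.

\begin{lemma}
Every subgroup $H\subset B_n$, $n\geqslant2$, has an adapted system of tubes.
\end{lemma}

\begin{proof}
The group $M=H\cdot Z(H)$ preserves the system of small discs around the punctures. Choose an $M$-invariant system with $m$ minimal. Then $\wh M$ preserves no essential multicurve, since its outermost curves would yield an invariant system with fewer tubes. Note that $\wh H$ is normal in $\wh M$. If $\wh H$ has infinite image in $B_m/\langle\Delta^2\rangle$, we are in type (III), by (F3). Otherwise $\langle\Delta^2\rangle$ has finite index in $\wh H\langle\Delta^2\rangle$. As $B_m$ is torsion-free, the exponent sum is then injective on this group, which is therefore cyclic. This gives type (I) or (II).
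\end{proof}

We close this section with some values of (\ref{E:b}).

\begin{example}
For $\sigma_1\in B_n$, $n\geqslant4$, we have $d=2$, $e=1$ and $b=3$. For the five-strand braid of \cite[Section 7]{GW} we have $d=2$, $e=0$ and $b=3$, so the three generators found there are optimal. Finally, let $\beta\in B_{3t}$, $t\geqslant2$, have trivial tubular braid and interior braids $\Delta^2,\Delta^4,\dots,\Delta^{2t}\in B_3$. Then $Z(\beta)\cong B_3^{\,t}\times P_t$. The smallest generating set defined in \cite{GW} has $\binom t2+2t$ elements, whereas $b(\beta)=\binom t2+t$.
\end{example}

\section{Mixed braid groups}\label{S:mixed}

Consider a partition of $\{1,\dots,m\}$ into $d$ blocks, $e$ of which have more than one element. The \emph{mixed braid group} $B_{\cal P}$ consists of the braids preserving each block. A presentation is given in \cite{Man}, and the abelianization is known to be free of rank $\binom d2+e$ (see \cite{DPS}). The generating set in \cite[Section 6]{GW} has one further element for each block of size at least three. We show that these are unnecessary.

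\begin{prop}\label{P:mixed}
One has $b_1(B_{\cal P})=\binom d2+e$. This is also the rank of $B_{\cal P}$, unless $d=1$ and $m\geqslant3$.
\end{prop}

\begin{proof}
Count with signs the crossings between two given blocks, or inside a given block of size at least two. This gives $\binom d2+e$ independent homomorphisms to $\Z$. The case $d=1$ is clear, so it remains to find $\binom d2+e$ generators when $d\geqslant2$.

We may assume that the blocks are intervals. Call $\sigma_j$ \emph{inner} if $j$ and $j+1$ lie in the same block. The group $B_{\cal P}$ is generated by the inner $\sigma_j$ and by the standard generators
$$A_{ij}=(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i^2\,(\sigma_{j-1}\cdots\sigma_{i+1})^{-1}$$
of $P_m$ \cite{Bir}. We have $A_{i,j+1}=\sigma_jA_{ij}\sigma_j^{-1}$, and $A_{ij}=\sigma_i^{-1}A_{i+1,j}\sigma_i$ if $j>i+1$. So, besides the inner $\sigma_j$, one $A_{ij}$ for each pair of distinct blocks suffices. For the first two blocks we choose $\sigma_k^2$, where $k$ is the last element of the first block.

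Now let $u=\sigma_1^{e_1}\cdots\sigma_{m-1}^{e_{m-1}}$, where $e_j=1$ if $\sigma_j$ is inner, $e_k=2$, and $e_j=0$ otherwise. The braid relations give
\begin{equation}\label{E:shift}
u\sigma_ju^{-1}=\sigma_{j+1}\qquad\text{whenever } e_j=e_{j+1}=1 .
\end{equation}
Hence the group generated by $u$ and by the first inner generator of each block contains all inner generators, and then also $\sigma_k^2$. Adding the $A_{ij}$ for the remaining pairs of blocks, we get $1+e+\binom d2-1$ generators.
\end{proof}

Since $B_\ell(D^*)$ is the mixed braid group with blocks of sizes $1$ and $\ell$, it has rank at most two. We shall also need a variant.

\begin{lemma}\label{L:punct}
The braid group on $s$ strands of a disc with $k\geqslant1$ points removed has rank at most $k+1$.
\end{lemma}

\begin{proof}
As a subgroup of $B_{k+s}$, it is generated by $\sigma_{k+1},\dots,\sigma_{k+s-1}$ and the $A_{ij}$ with $i\leqslant k<j$. As above, those with $j=k+1$ suffice. If $s\geqslant2$, then by (\ref{E:shift}) we may replace $A_{k,k+1}$ and all the $\sigma_j$ by the two elements $\sigma_{k+1}$ and $\sigma_k^2\sigma_{k+1}\cdots\sigma_{k+s-1}$.
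\end{proof}

\section{The centralizer of a subgroup}\label{S:seq}

Fix a subgroup $H\subset B_n$ and an adapted system $T$, and put $G=Z(H)$. For $x\in T$, let $H_x$ be its stabilizer in $H$. By (\ref{E:prod}), the map $\phi_x\colon H_x\to B_{n_x}$, $h\mapsto h|_x$, is a homomorphism. Let $Z_x\subset B_{n_x}$ be the centralizer of its image.

\begin{definition}
Two tubes $x,y$ have the same \emph{colour} if $n_x=n_y$, $H_x=H_y$, and $\phi_y=c\,\phi_x\,c^{-1}$ for some $c\in B_{n_x}$. We denote by $Q$ the group of elements of $Z(\wh H)$ which preserve the colour of every tube.
\end{definition}

For $H=\langle\beta\rangle$ these are the colours and the group $Q$ of the introduction, and $Z_x$ is conjugate to the corresponding $Z(\beta_{[i]})$. In that case the next result is the exact sequence of \cite{GW}. We shall not need it to split.

For an $H$-orbit $O\subset T$, let $K_O$ be the group of $z\in G$ with $\wh z=1$ and $z|_y=1$ for all $y\notin O$.

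\begin{prop}\label{P:seq}
The map $z\mapsto\wh z$ gives an exact sequence
$$1\longrightarrow\prod_{O}K_O\longrightarrow G\longrightarrow Q\longrightarrow1 .$$
For $x\in O$, the map $z\mapsto z|_x$ is an isomorphism $K_O\to Z_x$. Moreover $zK_Oz^{-1}=K_{zO}$ for $z\in G$, and $z|_x\in Z_x$ whenever $z\in G$ fixes $x$.
\end{prop}

\begin{proof}
By (\ref{E:prod}), a braid $z$ preserving $T$ lies in $G$ if and only if $\wh z\in Z(\wh H)$ and
\begin{equation}\label{E:comm}
z|_{hx}\;h|_x=h|_{zx}\;z|_x\qquad(h\in H,\ x\in T).
\end{equation}
If $z\in G$, then $H_{zx}=H_x$, and (\ref{E:comm}) for $h\in H_x$ says that $z|_x$ conjugates $\phi_x$ to $\phi_{zx}$. Hence $\wh z\in Q$, and $z|_x\in Z_x$ if $zx=x$.

Conversely, let $\eta\in Q$. In each $H$-orbit choose a tube $x$ and a braid $c_x$ conjugating $\phi_x$ to $\phi_{\eta x}$. If $z\in G$ satisfies $\wh z=\eta$ and $z|_x=c_x$, then (\ref{E:comm}) forces
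$$z|_{hx}=h|_{\eta x}\;c_x\;(h|_x)^{-1}.$$
The right-hand side does not change when $h$ is multiplied on the right by an element of $H_x$. So this formula defines a braid $z$ with $\wh z=\eta$. For $g,h\in H$ we get
$$z|_{ghx}\;g|_{hx}=(gh)|_{\eta x}\;c_x\;(h|_x)^{-1}=g|_{\eta hx}\;z|_{hx},$$
so $z\in G$. Thus $G\to Q$ is onto, and the case $\eta=1$ describes its kernel. The formula $zK_Oz^{-1}=K_{zO}$ is clear from the definition.
\end{proof}

\section{The minimal number of generators}\label{S:min}

\begin{definition}
A subgroup $H\subset B_n$ is \emph{tame} if $H=C\cdot(H\cap P_n)$, where $C$ is the centre of $H$.
\end{definition}

A set $X$ as in theorem \ref{T:tame} generates a tame subgroup, because its non-pure elements are central in $\langle X\rangle$. In this section $H$ is tame, and we keep the notation of section \ref{S:seq}.

Pure elements of $H$ fix every tube and have pure interior braids. This has two consequences. First, $H_x=(C\cap H_x)(H\cap P_n)$, so \emph{the groups $\phi_x(H_x)$ are tame}. Secondly, \emph{$C$ acts transitively on each $H$-orbit of tubes}. Since $C\subset G$, the colour is constant on $H$-orbits, and each $G$-orbit is a union of $H$-orbits.

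We can now identify $Q$.
\begin{itemize}
\item In type (I), $Q$ is the mixed braid group whose blocks are the colours.
\item In type (II), by (F1), $Q$ is the subgroup of $B_\ell(D^*)$ preserving the colours of the $\ell$ orbits of length $r$. It is thus a mixed braid group with one block for each of these colours, and one more block for the centre of the disc.
\item In type (III), $Q$ is free abelian of rank one or two, by (F2).
\end{itemize}
By proposition \ref{P:mixed}, we have $\rk Q=b_1(Q)$ except in one situation: type (I), a single colour, and $m\geqslant3$. We call this the \emph{monochrome case}.

Let $I\subset T$ be a set of representatives for the $G$-orbits of tubes, and put
$$B=b_1(Q)+\sum_{x\in I}b_1(Z_x).$$

\subsection{A lower bound}

\begin{prop}\label{P:lower}
One has $b_1(G)\geqslant B$.
\end{prop}

\begin{proof}
Let $x\in I$ and $f\in\operatorname{Hom}(Z_x,\R)$. Then $z\mapsto f(z|_x)$ is a homomorphism on the stabilizer of $x$ in $G$, and we transfer it to $G$. For each $y\in Gx$ choose $t_y\in G$ with $t_yx=y$, taking $t_y\in C$ when $y\in Hx$. The map
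$$F_f(z)=\sum_{y\in Gx}f\big((t_{zy}^{-1}\,z\,t_y)|_x\big)$$
is a homomorphism $G\to\R$. If $z\in K_O$, the terms with $y\notin O$ vanish. So $F_f$ is zero on $K_O$ when $O\not\subset Gx$. If $z\in K_{Hx}$, then $z$ commutes with $t_y$ for $y\in Hx$, and $F_f(z)=|Hx|\,f(z|_x)$.

Homomorphisms pulled back from $Q$ vanish on every $K_O$. Restricting to the groups $K_{Hx}$, $x\in I$, we see that the resulting linear map
$$\operatorname{Hom}(Q,\R)\oplus\bigoplus_{x\in I}\operatorname{Hom}(Z_x,\R)\longrightarrow\operatorname{Hom}(G,\R)$$
is injective.
\end{proof}

\subsection{Small generating sets}

In this subsection we assume that each $Z_x$ either is generated by $b_1(Z_x)$ elements, or equals $B_{n_x}$ with $n_x\geqslant3$. In the second case we call $x$ \emph{full}. A full tube seems to need two generators although it contributes only one to $B$. The point of the next result is that a single generator of $Q$ can carry the second generators of all the full tubes at once.

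\begin{prop}\label{P:absorb}
One has $\rk G\leqslant\rk Q+\sum_{x\in I}b_1(Z_x)$.
\end{prop}

\begin{proof}
Lift a generating set of $Q$ of minimal size to $G$. It is nonempty because $\Delta^2\in Q$. Let $z$ be one of the lifts.

Let $x\in I$ be full, let $O=Hx$, and let $j\geqslant1$ be minimal with $z^jO=O$. Choose $c\in C$ with $cx=z^jx$. Then $w=c^{-1}z^j$ fixes $x$. As $c$ commutes with $G$, conjugation by $z^j$ acts on $K_O\cong B_{n_x}$ as conjugation by $w|_x$.

Suppose that we replace $z$ by $zk$, with $k\in K_O$. The tubes $zx,\dots,z^{j-1}x$ lie outside $O$, so by (\ref{E:prod}) the braid $w|_x$ is replaced by $w|_x\,k|_x$. Since $k|_x$ is an arbitrary element of $B_{n_x}$, we can arrange that $w|_x=\delta$. This changes neither $\wh z$ nor the interior braids of $z$ outside $Gx$. We can therefore do it for all full $x\in I$ simultaneously.

Let $U$ be generated by the lifts, with $z$ so modified, and by the following elements for $x\in I$. If $x$ is not full, take $b_1(Z_x)$ generators of $K_{Hx}$. If $x$ is full, take the single element of $K_{Hx}$ corresponding to $\sigma_1$. In the latter case $U$ contains the elements corresponding to $\delta^i\sigma_1\delta^{-i}=\sigma_{i+1}$, for $0\leqslant i\leqslant n_x-2$. So $U$ contains $K_{Hx}$ for all $x\in I$. Since $U$ maps onto $Q$, it contains every $K_O$, and $U=G$.
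\end{proof}

This gives $\rk G\leqslant B$ outside the monochrome case. In that case it is $Q=B_m$ which needs an additional generator, and we hide it in the tubes. The argument develops the trick used in \cite[Section 7]{GW} to generate $B_3\times\Z$ by two elements.

\begin{prop}\label{P:mono}
In the monochrome case, if the tubes have at least two strands, then $\rk G\leqslant B$.
\end{prop}

\begin{proof}
Conjugating $H$ by a braid with trivial tubular braid, we may assume that all the $\phi_x$ are equal. Then all the $Z_x$ equal one group $L$. By (\ref{E:comm}), $G$ consists of all braids preserving $T$ whose interior braids lie in $L$. Put $b=b_1(L)$, so that $B=b+1$. We have $b\geqslant1$, since the exponent sum does not vanish on $\Delta^2\in L$.

There are $l_1,\dots,l_b,c\in L$ such that the conjugates of the $l_i$ by powers of $c$ generate $L$. Indeed, if the tubes are full we take $l_1=\sigma_1$ and $c=\delta$, and otherwise we take $b$ generators and $c=1$. Number the tubes $1,\dots,m$, and put
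$$a=l_1c^{\,m-1},\qquad u=\psi(\delta)\,[a]_2,\qquad v=\psi(\gamma)\,[a]_2\,[c]_1 .$$
Both $u^m$ and $v^{m-1}$ have tubular braid $\Delta^2$. All interior braids of $u^m$ equal $a$. So do those of $v^{m-1}$, except that $v^{m-1}|_1=c^{\,m-1}$. Hence
$$u^m\,v^{1-m}=[l_1]_1 .$$
Moreover $v[l]_1v^{-1}=[clc^{-1}]_1$ for $l\in L$. So the group generated by the $b+1$ elements $u,v,[l_2]_1,\dots,[l_b]_1$ contains $[L]_1$. It also maps onto $B_m$, and therefore equals $G$.
\end{proof}

\begin{proof}[Proof of theorems \ref{T:main} and \ref{T:tame}]
We show by induction on $n$ that, for $H$ tame, $G^{\ab}$ is free abelian and $G$ either is generated by $b_1(G)$ elements or equals $B_n$ with $n\geqslant3$. The case $n=1$ is trivial. For $n\geqslant2$, the groups $\phi_x(H_x)$ are tame and have fewer strands, so the assumption of this subsection holds.

In the monochrome case with tubes of one strand, $G=B_n$ with $n\geqslant3$. Then $G^{\ab}=\Z$, $B=1$ and $\rk G=2$. In all other cases, propositions \ref{P:lower}, \ref{P:absorb} and \ref{P:mono} give
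$$B\leqslant b_1(G)\leqslant\rk G^{\ab}\leqslant\rk G\leqslant B .$$
So all these numbers are equal, and $G^{\ab}\cong\Z^B$. This proves theorem \ref{T:tame}, together with the formula
\begin{equation}\label{E:rec}
b_1(G)=b_1(Q)+\sum_{x\in I}b_1(Z_x).
\end{equation}

Now let $H=\langle\beta\rangle$. By proposition \ref{P:mixed}, $b_1(Q)$ equals $\binom d2+e$ in type (I) and $\binom{d+1}2+e$ in type (II). In type (III) it equals $2$, since $Q$ contains both $\wh\beta$ and $\Delta^2$. So (\ref{E:rec}) is the recursion (\ref{E:b}), and $b_1(Z(\beta))=b(\beta)$. Finally, for $n\geqslant3$ we have $Z(\beta)=B_n$ exactly when $\beta\in\langle\Delta^2\rangle$.
\end{proof}

\section{An upper bound for arbitrary subsets}\label{S:bound}

Now $H$ is an arbitrary subgroup. The new difficulty is that colours need not be constant on $H$-orbits, so that in type (II) the group $Q$ is no longer described by a partition of the orbits.

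Call a tube \emph{thick} if $n_x\geqslant2$, and \emph{thin} otherwise. Let $t$ and $s$ be the numbers of thick and thin tubes. Writing $[\,\cdot\,]$ for $1$ or $0$ according as a condition holds or not, we put
$$f(t,s)=\binom t2+t\,[s\geqslant1]+[s\geqslant2].$$
The following estimate is a variant of the count in \cite[Section 6]{GW}.

\begin{lemma}\label{L:count}
If $t\geqslant1$, then $f(t,s)+\sum_{x\in T}p(n_x)\leqslant p(n)$.
\end{lemma}

\begin{proof}
Note that $p(1)=0$, and that $p(j+1)\geqslant p(j)+1$ for $j\geqslant1$. For each thick tube put $k_x=\lfloor n_x/2\rfloor\geqslant1$, and let $S=\sum k_x$. Let $v$ be the number of thick tubes with $n_x$ odd, and let $S'$ be the sum of the $k_x$ over these. Then $n=2S+v+s$ and $S'\leqslant S-(t-v)$. Also
$$\binom t2+\sum_{x\in T}p(n_x)\leqslant\sum_{x<y}k_xk_y+\sum_x\binom{k_x+1}2+S'=p(2S)+S' .$$
If $s=0$, the last number equals $p(n)$ when $v=0$, and is at most $p(2S+1)\leqslant p(n)$ when $v\geqslant1$. If $s\geqslant1$, the quantity in the statement is at most
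$$p(2S)+S+v+[s\geqslant2]\leqslant p(2S+1)+v+s-1\leqslant p(n).\qedhere$$
\end{proof}

\begin{lemma}\label{L:typeII}
In type (II), suppose that the orbits of length $r$ comprise $t'\geqslant1$ orbits of thick tubes and $s'$ orbits of thin tubes. Then $\rk Q\leqslant f(t,s)+t'$.
\end{lemma}

\begin{proof}
Identify $Z(\varepsilon)$ with $B_{t'+s'}(D^*)$. Let $Q^+\supset Q$ be the subgroup which preserves the set of $t'$ thick strands. Forgetting the thin strands gives a surjection $\pi\colon Q^+\to B_{t'}(D^*)$.

Let $\Pi\subset B_{t'}(D^*)$ consist of the pure braids in which each strand winds around the centre a multiple of $r$ times. This is the kernel of the action on the $rt'$ corresponding tubes, which takes place through $(\Z/r)\wr S_{t'}$. All thin tubes in orbits of length $r$ have the same stabilizer in $H$, hence the same colour. The central tube, if there is one, is fixed by $Z(\varepsilon)$. Therefore $\pi^{-1}(\Pi)\subset Q$, and
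$$\rk Q\leqslant\rk\ker\pi+\rk\Pi+\rk\big(\pi(Q)/\Pi\big).$$
We bound the three terms in turn.

The group $\ker\pi$ is trivial if $s'=0$. Otherwise it has rank at most $t'+2$, by lemma \ref{L:punct}.

Forgetting strands one at a time filters $\Pi$. For $j=1,\dots,t'$, the $j$th factor is a subgroup of index $r$ in the fundamental group of $D^*$ minus $j-1$ points. It is thus free of rank $r(j-1)+1$, and $\rk\Pi\leqslant r\binom{t'}2+t'$.

Every subgroup of $(\Z/r)^{t'}$ has rank at most $t'$, and every subgroup of $S_{t'}$ has rank at most $t'-1$ \cite{Jer}. So the third term is at most $2t'-1$. Altogether,
$$\rk Q\leqslant r\binom{t'}2+(2t'-1)+(t'+2)[s'\geqslant1]+t'.$$
On the other hand $t\geqslant rt'$ and $s\geqslant rs'$, with $r\geqslant2$. Hence
$$f(t,s)\geqslant r\binom{t'}2+\binom r2t'^{\,2}+(2t'+1)[s'\geqslant1].$$
Since $t'^{\,2}\geqslant2t'-1$ and $2t'+1\geqslant t'+2$, the result follows.
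\end{proof}

\begin{proof}[Proof of theorem \ref{T:bound}]
Let $H=\langle X\rangle$. We use induction on $n$, the cases $n\leqslant2$ being clear. If $t=0$, then $G=Z(\wh H)$ is $B_n$, an annular braid group, or a subgroup of $\Z^2$. So $\rk G\leqslant2\leqslant p(n)$.

Suppose that $t\geqslant1$. By proposition \ref{P:seq} and induction,
\begin{equation}\label{E:ind}
\rk G\leqslant\rk Q+\sum p(n_x),
\end{equation}
where the sum has one term for each $H$-orbit of tubes. In the situation of lemma \ref{L:typeII}, this sum is at most $\sum_{x\in T}p(n_x)-t'$, and lemma \ref{L:count} finishes the proof. In the remaining cases it suffices, by lemma \ref{L:count} again, to show that $\rk Q\leqslant f(t,s)$.

In type (II) with no thick orbit of length $r$, all non-central tubes are thin and of one colour. So $Q=Z(\varepsilon)$ has rank at most two, while $t=1$, $s\geqslant2$ and $f(t,s)=2$.

In type (III) we have $t+s\geqslant3$ and $t\geqslant1$, so $f(t,s)\geqslant2\geqslant\rk Q$.

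In type (I), $Q$ is a mixed braid group in which the thin tubes, if any, form one block. If $Q=B_m$ with $m\geqslant3$, then $t=m$ and $\rk Q=2\leqslant f(t,s)$. Otherwise, let the thick tubes have $d'\geqslant1$ colours, $e'$ of them repeated, so that $d'+e'\leqslant t$. By proposition \ref{P:mixed},
$$\rk Q=\binom{d'}2+e'+d'\,[s\geqslant1]+[s\geqslant2]\leqslant f(t,s).\qedhere$$
\end{proof}

\section{Centralizers which need more generators}\label{S:gap}

In this section we prove theorem \ref{T:gap}. We use repeatedly that a braid commuting with a product of positive Dehn twists about disjoint essential curves preserves that family of curves. We begin with a way of producing centralizers.

\begin{lemma}\label{L:realize}
Let $L\subset B_l$, $l\geqslant2$, be a finitely generated subgroup containing $\Delta^2$. Let $\theta\colon\Z^k\to\operatorname{Aut}(L)$, $k\geqslant1$, be a homomorphism with finite image, each $\theta(q)$ being conjugation by some braid. Then
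$$E=\{(q,c)\in\Z^k\times B_l:\ chc^{-1}=\theta(q)(h)\text{ for all }h\in L\}$$
is isomorphic to the centralizer of a finite set of braids.
\end{lemma}

\begin{proof}
Choose $r\geqslant2$ such that $\theta$ factors through $(\Z/r)^k$. We define subgroups $A_j\subset B_{r^j}$, starting with $A_1=\langle\delta_r\rangle$. For $j\geqslant2$ take $r$ tubes of $r^{j-1}$ strands. Let $A_j$ be generated by $\psi(\delta_r)$ and by the braids $[a]_1\cdots[a]_r$, $a\in A_{j-1}$. By induction $A_j\cong\Z^j$ contains $\Delta^2$. Moreover the strands can be labelled by $(\Z/r)^j$ so that $A_j$ acts on them by translations.

We claim that $Z(A_j)=A_j$. For $j=1$ this is (F1). For $j\geqslant2$, an element of $Z(A_j)$ commutes with $[\Delta^2]_1\cdots[\Delta^2]_r$, so it preserves the tubes. As it commutes with $\psi(\delta_r)$, its tubular braid is a power of $\delta_r$ and its interior braids are all equal. Their common value lies in $Z(A_{j-1})=A_{j-1}$, which proves the claim.

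Now take $r^k$ tubes of $l$ strands. Let $H$ be generated by $\psi(A_k)$ and by the braids $\widetilde h=\prod_x[\theta(x)(h)]_x$, for $h\in L$, where $x$ runs over $(\Z/r)^k$. This group is finitely generated. Taking $h=\Delta^2$, we see that $Z(H)$ preserves the tubes. A braid $z$ preserving the tubes commutes with $\psi(A_k)$ if and only if $\wh z=q\in A_k\cong\Z^k$ and all the $z|_x$ equal one braid $c$. By (\ref{E:comm}), it then commutes with $\widetilde h$ if and only if $c\,\theta(x)(h)\,c^{-1}=\theta(x+q)(h)$ for all $x$. Hence $Z(H)\cong E$.
\end{proof}

\subsection{A group of ten-strand braids}

In $B_5$ let $a=\sigma_1\sigma_3^2\sigma_2^{-2}\sigma_4^{-1}$, and let $w=\Delta$ be the half twist. Their permutations are $(12)(45)$ and $(15)(24)$, and $waw^{-1}=a^{-1}$.

In the double cover branched over the punctures, the $\sigma_i$ lift to the Dehn twists about a filling chain of four curves. The lift of $a$ twists positively about the first and third curves, and negatively about the other two. It is therefore pseudo-Anosov by Penner's theorem \cite{Pen}, and so is $a$. By (F2), the group $Z(a^2)\cap P_5$ is free abelian of rank at most two. The map $({\rm lk}_{12}-{\rm lk}_{14},\,{\rm lk}_{14})$, defined by linking numbers, sends $a^2$ to $(1,0)$ and $w^2$ to $(0,1)$. So it is an isomorphism of this group onto $\Z^2$, and
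$$Z(a^2)\cap P_5=\langle a^2,w^2\rangle .$$

We now double each strand, and keep the names $a,w$ for $\psi(a),\psi(w)\in B_{10}$. Let $s_i$ be the half twist inside the $i$th tube, and put
$$J=\langle a^2,w^2,s_1,\dots,s_5\rangle\cong\Z^7,\qquad J^+=\langle J,a,w\rangle .$$
The group $J$ contains $\Delta^2$ and is normal in $J^+$. A braid commuting with $J$ fixes each tube, and its tubular braid lies in $Z(a^2)\cap P_5$. Hence $Z(J)=J$.

Let $W=\F_2^4$, with basis $f_1,\dots,f_4$. Define a surjection $\chi\colon J\to W$ by
$$a^2\mapsto f_1,\qquad w^2\mapsto f_2,\qquad s_1,s_2,s_4,s_5\mapsto f_3,\qquad s_3\mapsto f_4 .$$
It is invariant under conjugation by $J^+$.

\subsection{The example}

\begin{proof}[Proof of theorem \ref{T:gap}]
Let $k\geqslant4$ and $N=\binom k2$. Take $3N$ tubes of ten strands. Label them $(P,j)$, where $P$ is a two-element subset of $\{1,\dots,k\}$ and $j\in\Z/3$, in such a way that $\rho=\delta_{3N}^N$ sends $(P,j)$ to $(P,j+1)$.

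Let $L$ be generated by $\psi(P_{3N})$ and by a copy of $J$ in each tube. It contains $\Delta^2$. An element of $Z(L)$ fixes each tube, its tubular braid is central in $P_{3N}$, and its interior braids centralize $J$. So
$$Z(L)=\langle\psi(\Delta^2)\rangle\times J^{3N}.$$
Put $c_0=\psi(\rho)$. For $1\leqslant i\leqslant k$, let $c_i$ have trivial tubular braid and interior braids
$$c_i|_{(P,j)}=w\ \text{ if } i=\min P,\qquad c_i|_{(P,j)}=a\ \text{ if } i=\max P,\qquad c_i|_{(P,j)}=1\ \text{ if } i\notin P.$$
All these braids normalize $L$, and $c_0$ commutes with the others. For $P=\{i<i'\}$ we have
\begin{equation}\label{E:commutator}
c_ic_{i'}c_i^{-1}c_{i'}^{-1}=\prod_{j\in\Z/3}[a^{-2}]_{(P,j)}\in Z(L).
\end{equation}
Also $c_0^3$ and $c_1^2,\dots,c_k^2$ lie in $Z(L)$. So conjugation by $c_0,\dots,c_k$ defines a homomorphism $\theta\colon\Z^{k+1}\to\operatorname{Aut}(L)$ with finite image. The group $E$ of lemma \ref{L:realize} is generated by $\{0\}\times Z(L)$ and the elements $(e_i,c_i)$, where $e_0,\dots,e_k$ is the basis of $\Z^{k+1}$.

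\smallskip
\emph{The abelianization.} In $E^{\ab}$, conjugation by $c_0$ identifies the three copies of $J$ belonging to a given $P$. Conjugation by the $c_i$ with $i\in P$ identifies $s_1,s_2,s_4,s_5$ in this copy, and shows that the class of $a^2$ is killed by $2$. By (\ref{E:commutator}) this class is also killed by $3$, so it is trivial. Each $P$ thus contributes at most three generators, namely $w^2$, $s_1$ and $s_3$. Counting $\psi(\Delta^2)$ and the $(e_i,c_i)$ as well, we get
$$\rk E^{\ab}\leqslant3N+k+2 .$$

\emph{The rank.} Let $(q,c)\in E$. Then $\wh c=\rho^{\nu(c)}$ for some integer $\nu(c)$, and we can write
$$c|_{(P,j)}=g_P\,h_{P,j}\qquad\text{with } g_P\in J^+,\ h_{P,j}\in J .$$
Indeed, this holds for the generators and is preserved by products and inverses. Let $V=(W^3/\text{diagonal})^N$, and let $\tau(c)\in V$ be the class of the family $(\chi(h_{P,j}))_{P,j}$. It does not depend on the choice of the $g_P$. Let $\omega$ be the automorphism of $V$ which shifts the index $j$. By (\ref{E:prod}) and the invariance of $\chi$,
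$$\tau(cc')=\omega^{\nu(c')}\tau(c)+\tau(c').$$
So $(\nu\bmod3,\tau)$ is a homomorphism $E\to\Z/3\ltimes V$. It is onto, as one sees from $c_0$ and $J^{3N}$.

On $V$ we have $1+\omega+\omega^2=0$. Hence $V$ is a vector space of dimension $4N$ over $\F_4=\F_2[\omega]$, and every element of $\Z/3\ltimes V$ outside $V$ has order three. By Nielsen moves, any generating set of $\Z/3\ltimes V$ can be turned into one of the same size with a single element $g$ outside $V$. If $V'$ is the $\F_4$-span of the other elements, the group they generate with $g$ is $\langle g\rangle\ltimes V'$. So $V'=V$, and
$$\rk E\geqslant4N+1 .$$
Therefore $\rk E-\rk E^{\ab}\geqslant\binom k2-k-1$, which is unbounded. By lemma \ref{L:realize}, $E$ is the centralizer of a finite set of braids.
\end{proof}

\end{document}
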